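\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[numbers,square]{natbib}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal,urlcolor=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof for Online Matching with Random Edge Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit unweighted online matching in general graphs whose edges arrive at independent uniform times in $[0,1]$.
Feng, Li, and Yang (2026) recently gave a $0.5445$-competitive algorithm, which turns down some early edges and matches their endpoints later.
We give a short, self-contained proof of their theorem, using a variant of their algorithm in which the probability of turning down an edge decreases with time.
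The analysis treats each edge of a maximum matching separately.
Two exchange arguments replace their inductive case analysis, and one derivative replaces their polynomial expansion and numerical table.
The resulting competitive ratio is $\frac12+\frac1{20}\bigl(1-(4/5)^{10}\bigr)>0.5446$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The study of online matching began with the vertex-arrival model of \citet*{KVV90}.
In the \emph{edge-arrival model}, a graph is revealed one edge at a time, and each edge is either added to the matching on the spot or lost.
The Greedy algorithm, which takes every edge whose endpoints are both unmatched, finds at least half of a maximum matching.
\citet*{GKMSW19} showed that this is the best possible guarantee when an adversary orders the edges.

A random order does not improve the worst-case ratio of Greedy~\cite{DF91}, but it does allow better algorithms.
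\citet{GS17} obtained a ratio of $1/2+\varepsilon$ for a small constant $\varepsilon>0$, and \citet*{FLY26} recently raised it to $0.5445$.
Their algorithm is easy to state, but its analysis is long.
It rests on a local comparison between two greedy matchings, proved by an induction with many cases and four auxiliary lemmas.
It then expands certain survival probabilities as polynomials and checks the resulting inequalities numerically.
We show that both steps can be avoided.

\subsection{Our Model and Results}
\label{sec:model}

We use the model of~\cite{FLY26}.
The edges of a finite simple graph $G=(V,E)$ receive independent arrival times $t_e$, each uniform on $[0,1]$.
The algorithm has no advance information about $G$, not even $|E|$.
At time $t_e$ it sees $e$ and $t_e$, and makes a final decision on $e$.
We write $\ALG$ for the size of its matching, fix a maximum matching $M^*$, and let $\OPT=|M^*|$.
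The algorithm is \emph{$\rho$-competitive} if $\E[\ALG]\ge\rho\cdot\OPT$ for every $G$.

\begin{theorem}[General lower bound]
\label{thm:main}
Online matching with random edge arrivals admits a $\rho$-competitive algorithm on general graphs, where
\[
    \rho=\frac12+\frac{1-(4/5)^{10}}{20}=0.544631\ldots.
\]
\end{theorem}

This implies the main theorem of \citet[Theorem~1.1]{FLY26}.
The small gain in the constant is incidental: our contribution is the proof, which uses no outside results.
We do not revisit their stronger ratio for triangle-free graphs or their upper bounds.

\subsection{Our Algorithm and Techniques}
\label{sec:techniques}

Throughout the paper, let
\begin{equation}
\label{eq:parameters}
    a=\frac15,\qquad b=\frac{19}{55},\qquad
    p(t)=\frac{9}{20}\cdot\max\left\{0,\;1-\left(\frac{1-a}{1-t}\right)^{10}\right\}\quad\text{for }t\in[0,b].
\end{equation}
The function $p$ is continuous and nonincreasing, is at most $9/20$, and vanishes on $[a,b]$.

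\vspace{6pt}
\noindent\fbox{
\begin{minipage}{0.96\textwidth}
\vspace{3pt}
\textbf{Algorithm 1: Reserve-and-Recover with a decreasing reservation probability}
\vspace{3pt}
\hrule
\vspace{5pt}
The output $M$, the \emph{shadow matching} $T$, and the set $X$ of \emph{reserved} vertices all start empty.
\begin{itemize}[leftmargin=1.6em,itemsep=1pt,topsep=2pt]
    \item \textbf{Phase 1 ($t<b$):} Build $T$ by Greedy. Whenever an edge $e$ enters $T$, toss a fresh coin. With probability $p(t_e)$, put both endpoints of $e$ in $X$; otherwise put $e$ in $M$.
    \item \textbf{Phase 2 ($t\ge b$):} Let $Y$ consist of the vertices not covered by $T$. Extend $M$ by Greedy, using only the arriving edges that join a vertex of $Y$ to a vertex of $X\cup Y$.
\end{itemize}
\vspace{2pt}
\end{minipage}}

\paragraph{Algorithm design.}
Shadow matchings with random reservations are due to \citet{GS17}.
Algorithm~1 is the Reserve-Retain-Recover algorithm of~\cite{FLY26} with different thresholds and one further change.
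Their reservation probability is a constant that drops to zero at time $a$, whereas ours decreases continuously.

\paragraph{Gain sharing.}
We divide each accepted edge between its endpoints, and show that the endpoints of each $e\in M^*$ together receive at least $\rho$ in expectation.
To compensate for reservations, a reserved vertex that is matched in Phase~2 receives more than half of its edge.
The exception is a \emph{cross edge}, which closes a triangle with one edge of $T$ and one edge of $M^*$.
Dividing cross edges evenly lets us analyze the two endpoints of a shadow edge separately.
In~\cite{FLY26}, the induction is needed to handle them together.

\paragraph{Two exchanges.}
Consider $e=(x,y)\in M^*$ with $x\in X$ and $y\in Y$, and the first accepted edge that meets $x$ or $y$.
This edge can pay too little in two ways.
It may be a cross edge; exchanging two arrival times shows that $e$ is at least as likely to come first as any given cross edge.
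Or it may be another edge at $y$; a second exchange shows that $y$ is matched at least half as often even when $x$ is not reserved.

\paragraph{The global bound.}
Fix the arrival times of all edges except $e\in M^*$.
Our bound for $e$ then depends on a single number $\theta$, the time at which $e$ becomes blocked in the shadow matching.
The function $p$ is chosen to make the bound constant for $\theta\le a$.
Since the bound is at least $\rho$ for every $\theta$, we need no information about the distribution of $\theta$.

\subsection{Related Work}
\label{sec:related}

We mention only the work that our proof draws on, and refer to \citet*{HTW24} for a survey of online matching.

\paragraph{Random edge arrivals.}
\citet*{KMM12} showed, in the streaming setting, that Greedy converges quickly whenever it performs poorly, and they analyzed Greedy on a random sample of vertices.
Both ideas underlie~\cite{GS17}.
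The closest work to ours is~\cite{FLY26}.
Besides the algorithm, we take from it the conditional law of the arrival times (Lemma~\ref{lem:times}), the coupling of the two outcomes of one coin, the unequal weights on $X$ and $Y$, and the deletion of an optimal edge to separate its arrival time from the rest of the run.
Our Lemma~\ref{lem:deletion} plays the role of a vertex-deletion estimate that they prove by a hazard-rate argument~\cite[proof of Lemma~4.3]{FLY26}.

\paragraph{Randomized greedy analyses.}
Gain sharing comes from the randomized primal-dual method of \citet*{DJK13}, which \citet*{HTWZ19} extended to random arrival times.
It is well known that deleting a vertex changes a greedy matching only along an alternating path; see, e.g.,~\cite[Appendix~A]{BHH19}.
We reprove the form that we need.
Tuning a time-dependent rule by a differential equation is also a familiar device in random-order selection~\cite{EHKS18}.

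\section{From Gain Sharing to the Competitive Ratio}
\label{sec:global}

This section proves Theorem~\ref{thm:main} from one local bound, which is established in Section~\ref{sec:local}.
We ignore ties among the arrival times and $b$, since they have probability zero.

\paragraph{Notation.}
From now on, $T$ is the shadow matching at time $b$ and $V(T)=V\setminus Y$ is the set it covers.
For $x\in V(T)$, let $x'$ be its partner in $T$ and let $\tau_x$ be the arrival time of $(x,x')$.
For $y\in Y$, let $\tau_y=b$.
The \emph{history} $H$ consists of $T$ and the arrival times of its edges; it does not depend on the coins.
An \emph{$AB$-edge} has one endpoint in $A$ and the other in $B$.

\subsection{Sharing the Gains}

Call an edge $(x,y)\in E$ with $x\in V(T)$ and $y\in Y$ a \emph{cross edge} if $(x',y)\in M^*$.
Since $T$ and $M^*$ are matchings, every vertex lies on at most one cross edge, and no cross edge belongs to $M^*$.
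Let
\[
    \alpha=\frac{11}{18},\qquad \beta=1-\alpha=\frac{7}{18}.
\]
Each edge of the final matching $M$ divides one unit of gain between its endpoints:
\begin{itemize}[itemsep=1pt,topsep=3pt]
    \item an $XY$-edge that is not a cross edge gives $\alpha$ to its endpoint in $X$ and $\beta$ to its endpoint in $Y$;
    \item every other edge gives $1/2$ to each endpoint.
\end{itemize}
Let $g_v$ be the gain of $v$, with $g_v=0$ if $v$ is unmatched.
Every matched vertex has gain at least $\beta$, and
\begin{equation}
\label{eq:sum}
    \ALG=\sum_{v\in V}g_v\ge\sum_{(u,v)\in M^*}(g_u+g_v).
\end{equation}

\begin{lemma}[Local recovery]
\label{lem:recovery}
For every history $H$ and every $(x,y)\in M^*$ with $x\in V(T)$ and $y\in Y$,
\[
    \E[g_x+g_y\mid H]\ge\frac12+\frac{p(\tau_x)}{9}.
\]
\end{lemma}

\subsection{A Bound for Each Optimal Edge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
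By Inequality~\eqref{eq:sum}, it suffices to show that $\E[g_u+g_v]\ge\rho$ for each $e=(u,v)\in M^*$.
Let $\tau=\min\{\tau_u,\tau_v\}$.
We claim that
\begin{equation}
\label{eq:cases}
    \E[g_u+g_v\mid H]\ge
    \begin{cases}
        1-p(t_e) & \text{if } e\in T,\\
        1/2+p(\tau)/9 & \text{if } e\notin T \text{ and } \tau<b,\\
        \beta & \text{if } \tau=b.
    \end{cases}
\end{equation}
If $u,v\in V(T)$, their expected gain from Phase~1 alone is $1-\frac12(p(\tau_u)+p(\tau_v))\ge1-p(\tau)$.
This settles the case $e\in T$.
It also suffices when $e\notin T$, because $p\le9/20$ gives $1-p\ge1/2+p/9$.
If exactly one of $u,v$ is in $V(T)$, we apply Lemma~\ref{lem:recovery}.
If $u,v\in Y$, then $e$ arrives in Phase~2, as it would otherwise have entered $T$.
Hence at least one of $u,v$ ends up matched and gains at least $\beta$.
This proves the claim.

We now average the right-hand side of~\eqref{eq:cases} over $t_e$, with all other arrival times fixed.
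Let $\theta$ be the first time at which Greedy on $G-e$ matches $u$ or $v$, and let $\theta=b$ if this does not happen before $b$.
If $t_e<\theta$, then $e\in T$.
If $t_e>\theta$, then $e$ has no effect on $T$, so $e\notin T$ and $\tau=\theta$.
Define
\[
    L(\theta)=\int_0^\theta\bigl(1-p(t)\bigr)\,dt+(1-\theta)\left(\frac12+\frac{p(\theta)}9\right).
\]
The average is $L(\theta)$ when $\theta<b$.
When $\theta=b$, it is $L(b)-(1-b)/9$, since $p(b)=0$ and $\beta=1/2-1/9$.

By~\eqref{eq:parameters}, we have $(1-\theta)p'(\theta)=10p(\theta)-9/2$ on $(0,a)$ and $p=0$ on $(a,b)$.
Therefore,
\[
    L'(\theta)=\frac12-\frac{10\,p(\theta)}{9}+\frac{(1-\theta)p'(\theta)}{9}
    =\begin{cases}0&\text{on }(0,a),\\ 1/2&\text{on }(a,b).\end{cases}
\]
As $L(0)=1/2+p(0)/9=\rho$, it follows that $L(\theta)\ge\rho$ on $[0,b]$, and
\[
    L(b)-\frac{1-b}{9}=\rho+\frac{b-a}{2}-\frac{1-b}{9}=\rho+\frac4{55}-\frac4{55}=\rho.
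\]
The average is thus at least $\rho$ for every $\theta$, which gives $\E[g_u+g_v]\ge\rho$.
\end{proof}

\section{Local Recovery via Two Exchanges}
\label{sec:local}

Sections~\ref{sec:times} and~\ref{sec:deletion} give two general facts about Greedy.
Section~\ref{sec:first-edge} uses them to prove Lemma~\ref{lem:recovery}.

\subsection{Arrival Times Given the History}
\label{sec:times}

The first fact is~\cite[Lemma~4.1]{FLY26}; we include its short proof.

\begin{lemma}
\label{lem:times}
Given $H$, the edges $(u,v)\notin T$ have independent arrival times, and $t_{(u,v)}$ is uniform on $(\min\{\tau_u,\tau_v\},1)$.
\end{lemma}
\begin{proof}
Fix the times of the edges of $T$.
By induction over the arrivals, Phase~1 builds exactly $T$ if and only if every other edge arrives after $b$ or after an adjacent edge of $T$.
For an edge $(u,v)$, this says that $t_{(u,v)}>\min\{\tau_u,\tau_v\}$.
Conditioning on $H$ therefore restricts each remaining time to its own interval.
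\end{proof}

\subsection{Deleting One Vertex}
\label{sec:deletion}

\begin{lemma}
\label{lem:deletion}
Let $y\ne z$ be vertices of a graph $J$ whose edges are ordered uniformly at random. Then
\[
    \Pr[\text{Greedy on $J$ matches $y$ to a vertex other than $z$}]
    \le2\cdot\Pr[\text{Greedy on $J-z$ matches $y$}].
\]
\end{lemma}
\begin{proof}
Run Greedy on $J$ and on $J-z$ along the same order.
A vertex is \emph{free} in a run until it is matched, except that $z$ is never free in the second run.
At every moment, exactly one vertex is free in one run but not in the other; we call it the \emph{discrepancy}.
Indeed, the discrepancy is initially $z$.
The runs can disagree only on an edge that joins the discrepancy to a vertex $w$ free in both.
After such an edge, the old discrepancy is free in neither run, and $w$ takes its place.

Call an order \emph{good} if the second run matches $y$.
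Call it \emph{bad} if it is not good and the first run matches $y$ to some $w\ne z$.
It suffices to map the bad orders injectively to the good ones.

In a bad order, the second run rejects $(w,y)$ although $y$ is free.
So it has already matched $w$, by an earlier edge $(d,w)$.
The first run rejected $(d,w)$ while $w$ was free, so $d$ was the discrepancy at that moment.
Exchange the positions of $(d,w)$ and $(w,y)$.
Nothing changes before the earlier position, and there the second run now accepts $(w,y)$.
Hence the new order is good.
It also determines the old order: $w$ is the partner of $y$ in the second run, and $d$ is the discrepancy just before $(w,y)$ arrives.
\end{proof}

\subsection{The First Accepted Edge}
\label{sec:first-edge}

Fix $H$ and $e=(x,y)\in M^*$ with $x\in V(T)$ and $y\in Y$, and write $s=\tau_x$.
All probabilities below are conditional on $H$.
Consider two runs of Phase~2 that share all arrival times and all coins except that of $(x,x')$.
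In the \emph{reserved run} we have $x,x'\in X$, and in the \emph{kept run} we have $(x,x')\in M$.
The remaining coin is independent of both runs and selects the reserved run with probability $p(s)$.

Let $K$ be the event that the kept run matches $y$.
Let $f$ be the first edge meeting $\{x,y\}$ that the reserved run accepts, and define a score $W$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{12pt}
\begin{tabular}{lcc}
\toprule
The edge $f$ & Score $W$ & Gain of $\{x,y\}$ from $f$\\
\midrule
is $e$ & $1$ & $1$\\
is a cross edge & $1/2$ & $1/2$\\
is any other edge at $x$ & $\alpha$ & $\alpha$\\
is any other edge at $y$ (event $D$) & $\alpha$ & at least $\beta$\\
does not exist & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
The score exceeds the gain only on $D$, and by at most $\alpha-\beta$.
The next lemma lets the kept run pay for this excess.

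\begin{lemma}
\label{lem:excess}
We have $\Pr[D]\le2\Pr[K]$.
\end{lemma}
\begin{proof}
Condition on the other coins and on the set of edges that arrive after $b$.
By Lemma~\ref{lem:times}, these edges come in uniformly random order.
Let $J$ be the graph of $XY$- and $YY$-edges that arrive in the reserved run, with the vertex $x$ deleted.
The kept run is then Greedy on $J-x'$.

On $D$, we have $f=(w,y)$ with $w\ne x$.
Moreover $w\ne x'$, since $(x',y)$ would be a cross edge.
The reserved run accepts no edge at $x$ before $f$, so Greedy on $J$ also accepts $f$.
Now apply Lemma~\ref{lem:deletion} with $z=x'$.
\end{proof}

\begin{lemma}
\label{lem:score}
We have $\E[W]\ge\alpha$.
\end{lemma}
\begin{proof}
Call $e$ and the at most two cross edges at $x$ or $y$ \emph{special}.
Condition on the other coins and on the arrival times of all non-special edges.
Each special edge joins $\{x,x'\}$ to $Y$, so by Lemma~\ref{lem:times} their times are independent and uniform on $(s,1)$.
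The \emph{base run} is the reserved run with the special edges deleted.
It is fixed by the conditioning, and the reserved run follows it until a special edge is accepted.

\smallskip\noindent\textbf{Case 1: the base run matches $x$ or $y$.}
Then $f$ always exists.
Suppose that $f$ is a cross edge $c$.
Both $x$ and $y$ are unmatched during $[b,t_c)$, so $e$ does not arrive in that interval.
Exchanging $t_e$ and $t_c$ therefore leaves the run unchanged before the old time $t_c$, and makes $f=e$.
The exchange preserves the distribution, so $\Pr[f=c]\le\Pr[f=e]$.
As there are at most two choices of $c$,
\[
    \E[W]-\alpha=\frac{7}{18}\Pr[f=e]-\frac19\Pr[f\text{ is a cross edge}]
    \ge\left(\frac7{18}-\frac29\right)\Pr[f=e]\ge0.
\]

\smallskip\noindent\textbf{Case 2: the base run matches neither $x$ nor $y$.}
Consider the reserved run with only $e$ deleted.
Write $b+(1-s)U$ for the first time at which it accepts a special edge, with $U=\infty$ if it never does.
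In this run $x$ and $y$ are unmatched until that time, and $U$ is independent of $t_e$.

If $U=\infty$, then $f=e$ whenever $t_e>b$, which has probability $(1-b)/(1-s)\ge1-b$.
If $U<\infty$, then $f=e$ when $b<t_e<b+(1-s)U$, which has probability $U$, and $f$ is a cross edge otherwise.
In either situation,
\[
    \E[W\mid U]\ge\min\left\{1-b,\;U+\frac{1-U}{2}\right\}=\frac12+\frac12\min\{1-2b,\,U\}.
\]
For $r\in[0,1]$, each special cross edge arrives in $[b,\,b+(1-s)r]$ with probability at most $r$.
There are at most two of them, so $\Pr[U>r]\ge(1-r)^2$.
Consequently,
\[
    \E[W]\ge\frac12+\frac12\int_0^{1-2b}(1-r)^2\,dr=\frac12+\frac{1-(2b)^3}{6}\ge\frac{11}{18},
\]
where the last step uses $(2b)^3=54872/166375<1/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recovery}]
Write $p=p(s)$.
In the kept run, $x$ gains $1/2$, and $y$ gains at least $\beta$ on $K$.
In the reserved run, $x$ and $y$ together gain at least $W-(\alpha-\beta)\mathbf 1_D$.
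Lemmas~\ref{lem:excess} and~\ref{lem:score} give
\begin{align*}
    \E[g_x+g_y]
    &\ge(1-p)\left(\frac12+\beta\Pr[K]\right)+p\bigl(\alpha-2(\alpha-\beta)\Pr[K]\bigr)\\
    &=\frac12+\frac p9+\frac{7-15p}{18}\Pr[K].
\end{align*}
The last term is nonnegative because $p\le9/20<7/15$.
\end{proof}

\section*{AI Methodology}
The argument and the text were produced by an AI model.
No step relies on computer calculation, and the proof has not been formally verified.

\begin{thebibliography}{11}

\bibitem[Behnezhad et~al.(2019)Behnezhad, Hajiaghayi, and Harris]{BHH19}
S.~Behnezhad, M.~Hajiaghayi, and D.~G. Harris.
Exponentially faster massively parallel maximal matching.
In \emph{FOCS}, 2019. arXiv:1901.03744.

\bibitem[Devanur et~al.(2013)Devanur, Jain, and Kleinberg]{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

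\bibitem[Dyer and Frieze(1991)]{DF91}
M.~Dyer and A.~Frieze.
Randomized greedy matching.
\emph{Random Structures \& Algorithms}, 2(1):29--45, 1991.

\bibitem[Ehsani et~al.(2018)Ehsani, Hajiaghayi, Kesselheim, and Singla]{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla.
Prophet secretary for combinatorial auctions and matroids.
In \emph{SODA}, 2018.

\bibitem[Feng et~al.(2026)Feng, Li, and Yang]{FLY26}
Y.~Feng, H.~Li, and Z.~Yang.
Improved bounds for online matching with random edge arrivals.
arXiv:2611.13571, 2026.

\bibitem[Gamlath et~al.(2019)Gamlath, Kapralov, Maggiori, Svensson, and Wajc]{GKMSW19}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc.
Online matching with general arrivals.
In \emph{FOCS}, 2019.

\bibitem[Guruganesh and Singla(2017)]{GS17}
G.~Guruganesh and S.~Singla.
Online matroid intersection: Beating half for random arrival.
In \emph{IPCO}, 2017. arXiv:1512.06271.

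\bibitem[Huang et~al.(2019)Huang, Tang, Wu, and Zhang]{HTWZ19}
Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals.
\emph{ACM Transactions on Algorithms}, 15(3), 2019.

\bibitem[Huang et~al.(2024)Huang, Tang, and Wajc]{HTW24}
Z.~Huang, Z.~G. Tang, and D.~Wajc.
Online matching: A brief survey.
\emph{ACM SIGecom Exchanges}, 2024.

\bibitem[Karp et~al.(1990)Karp, Vazirani, and Vazirani]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem[Konrad et~al.(2012)Konrad, Magniez, and Mathieu]{KMM12}
C.~Konrad, F.~Magniez, and C.~Mathieu.
Maximum matching in semi-streaming with few passes.
In \emph{APPROX}, 2012. arXiv:1112.0184.

\end{thebibliography}

\end{document}
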